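\documentclass{article}
\usepackage[total={5.8in,8.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{corollaryletter}[theoremletter]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\gp}[3]{(#1\,|\,#2)_{#3}}
\newcommand{\cy}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{\bf On the positive theory of groups acting on hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the positive theory of a group acting on a Gromov hyperbolic space with a loxodromic element. We show that if the action fixes no point at infinity and is not isotropic, then the group satisfies only those positive sentences that hold in all groups. No form of properness or acylindricity is assumed. This contains the known results for groups acting on trees and for acylindrically hyperbolic groups, and proves a conjecture of Casals-Ruiz, Garreta and de la Nuez Gonz\'alez on WWPD elements. When stabilisers are small, for instance for proper actions of locally compact groups, we show that the condition is also necessary.

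The proof builds maps to a free group which become multiplicative once boundedly many letters are erased. It applies to surface diffeomorphism groups and to Kac--Moody groups, and so yields finitely presented simple groups with trivial positive theory.
\end{abstract}

\tableofcontents

\section{Introduction}

A group may satisfy a law, be divisible, be uniformly perfect, or be a product of finitely many cyclic subgroups. Each of these properties forces it to satisfy a sentence without negations which fails in non-abelian free groups. Sentences without negations are called \emph{positive}. Up to logical equivalence they have the form
\begin{equation}\label{e:sentence}
\forall x_1\exists y_1\dots\forall x_n\exists y_n\ \bigvee_{j}\ \Sigma_j(x_1,y_1,\dots,x_n,y_n)=1,
\end{equation}
where each $\Sigma_j=1$ is a finite system of equations without constants.

Merzlyakov \cite{Mer} proved that a positive sentence which is true in a non-abelian free group is true in every group. Following \cite{CGN}, we call such sentences \emph{trivial}, and we say that a group has \emph{trivial positive theory} if it satisfies no other positive sentence. The positive theory of such a group is decidable \cite{Mak}. Moreover, its verbal subgroup defined by a word $w\neq1$ has infinite width unless the exponent sums of $w$ are coprime \cite[Lemma 9.1]{AF}.

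Merzlyakov's theorem was extended to free products \cite{Sac}, graph products \cite{DL} and torsion-free hyperbolic groups \cite{Sel}. Two general criteria are known. Casals-Ruiz, Garreta and de la Nuez Gonz\'alez \cite[Theorem A]{CGN} proved triviality for groups acting minimally on a simplicial tree, provided that the action fixes no end and is not 2-transitive on the boundary, in the sense made precise in \cite{IPS}. Andr\'e and Fruchter \cite{AF} proved it for acylindrically hyperbolic groups, using limit groups and the shortening argument. Neither result contains the other, and \cite[Conjecture 9.1]{CGN} predicts triviality for actions on hyperbolic spaces with independent WWPD elements. By different means, Coulon, Fournier-Facio and Ho \cite{CFH} constructed groups with trivial positive theory that have no loxodromic element in any action on a hyperbolic space.

\bigskip

In this paper we pass from trees to arbitrary hyperbolic spaces. Given an isometric action of $G$ on a metric space with base point $o$, put
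\[
|g|=d(o,go),\qquad S_R=\{g\in G: |g|\le R\}.
\]
We call the action \emph{isotropic} if for every $r$ there is $R$ such that $g'\in S_R\,g\,S_R$ whenever $|g|$ and $|g'|$ differ by at most $r$. That is, $G$ is coarsely transitive on the pairs of orbit points at a given distance. This is the coarse analogue of 2-transitivity on the boundary of a tree. For cobounded actions it is the notion studied by Osin and Oyakawa \cite{OO}.

\begin{theoremletter}[Theorem \ref{t:main}]\label{A}
Let $G$ act on a geodesic hyperbolic space $X$ with a loxodromic element. If $G$ fixes no point of $\partial X$ and the action is not isotropic, then $G$ has trivial positive theory.
\end{theoremletter}

In an isotropic action any two loxodromic elements are equivalent in the sense of Bestvina and Fujiwara \cite{BF02}. So their condition for the existence of many quasi-morphisms, two independent inequivalent loxodromic elements, also implies that the positive theory is trivial. Quasi-morphisms alone do not imply this \cite{FF}. Theorem \ref{t:contracting} gives a version for contracting elements in arbitrary geodesic spaces.

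Our second result is a converse. Call a subset of $G$ \emph{thin} if it lies in a product of finitely many subgroups, each with non-trivial positive theory.

\begin{theoremletter}[Theorem \ref{t:char}]\label{B}
Let $G$ act on a geodesic hyperbolic space $X$ with a loxodromic element, and suppose that every $S_R$ is thin. Then $G$ has trivial positive theory if and only if it fixes no point of $\partial X$ and the action is not isotropic.
\end{theoremletter}

This covers cocompact actions on trees whose vertex stabilisers have non-trivial positive theory. It also covers proper actions of locally compact groups, and shows that for closed groups of automorphisms of locally finite trees the criterion of \cite{CGN} is an equivalence.

\begin{corollaryletter}[Corollary \ref{c:lc}]
Let a locally compact group $G$ act continuously and properly on a proper geodesic hyperbolic space, with a loxodromic element. Then $G$ has trivial positive theory if and only if it neither fixes a point at infinity nor acts 2-transitively on its limit set.
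\end{corollaryletter}

Theorem \ref{A} applies to many groups which are not acylindrically hyperbolic.

\begin{corollaryletter}[Section \ref{s:examples}]\label{D}
The following groups have trivial positive theory:
\begin{enumerate}[(i)]
\item groups acting on a hyperbolic space with two independent loxodromic elements, one of which is WWPD;
\item $\mathrm{Diff}_0(\Sigma)$ and $\mathrm{Homeo}_0(\Sigma)$, for $\Sigma$ a closed orientable surface of positive genus;
\item Kac--Moody groups over fields whose Weyl group is irreducible, non-spherical and non-affine, and their central quotients.
\end{enumerate}
In particular, there are finitely presented simple groups with trivial positive theory.
\end{corollaryletter}

Item (i) proves \cite[Conjecture 9.1]{CGN}. Item (iii) answers two questions of Casals-Ruiz, Garreta, Kazachkov and de la Nuez Gonz\'alez \cite{CGKN}.

\bigskip

The proof in \cite{CGN} slides a small cancellation segment around a band complex. In a hyperbolic space each slide introduces an error, and the number of slides is unbounded. We instead choose infinitely many patterns, one for each generator of a free group, and assign to a pair of points the word spelled by the patterns met between them. Around a triangle these words should cancel, except for boundedly many letters near the centre, and Merzlyakov's pigeonhole argument then gives a formal solution.

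The main difficulty is that passing through a pattern is only a coarse notion. Two sides of a triangle may therefore disagree about arbitrarily many patterns. We give each passage a weight, defined by a visual metric, and record it when the weight exceeds a threshold. The disagreements in weight decay exponentially with the distance to the centre, so for most thresholds there is no disagreement far from the centre.

The construction is a non-commutative version of the counting quasi-morphisms of \cite{Bro,EF,BF02}. Maps between free groups defined by reading subwords appear in \cite{HS}. Patterns with distinct gaps go back to \cite{Mer} and are used in \cite{IPS,CGN}. The proof of Theorem \ref{A} does not depend on \cite{CGN} or \cite{AF}. That of Theorem \ref{B} uses results of \cite{CGN}, which we number as in the arXiv version of October 2019.

We do not decide the case of isotropic actions with large stabilisers, which includes the Burger--Mozes groups. We discuss it in Section \ref{s:questions}, where we also show that triviality of the positive theory does not pass to finite extensions.

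\section{Preliminary results on actions on hyperbolic spaces}

Except in Section \ref{s:contracting}, $X$ is a geodesic space on which $G$ acts by isometries, and for some $\delta>0$ and all $x,y,z,w\in X$,
\[
\gp xzw\ge\min\{\gp xyw,\gp yzw\}-\delta,\qquad\text{where }\ \gp xyw=\tfrac12\big(d(w,x)+d(w,y)-d(x,y)\big).
\]
The Gromov product is 1-Lipschitz in each of its three variables, and $\gp xyz+\gp xzy=d(y,z)$. The material of this section is standard in nature; see \cite[III.H]{BH}.

\subsubsection*{Aligned points}

\begin{lemma}\label{l:between}
If $\gp pqz\le D$ and $\gp pq{z'}\le D$, then $d(z,z')\le|d(p,z)-d(p,z')|+2D+2\delta$.
\end{lemma}

\begin{proof}
Hyperbolicity is equivalent to
\[
d(z,z')+d(p,q)\le\max\{d(p,z)+d(q,z'),\ d(p,z')+d(q,z)\}+2\delta.
\]
Substitute $d(q,z)\le d(p,q)-d(p,z)+2D$ and the same bound for $z'$.
\end{proof}

A sequence $z_0,\dots,z_n$ is a \emph{$C$-chain} if $\gp{z_{i-1}}{z_{i+1}}{z_i}\le C$ for $0<i<n$, and $d(z_i,z_{i+1})>2C+4\delta$ for $0<i<n-1$. The first and last steps may be short.

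\begin{lemma}\label{l:chain}
In a $C$-chain, $\gp{z_i}{z_k}{z_j}\le C+2\delta$ for $i\le j\le k$, and $d(z_0,z_1)<\dots<d(z_0,z_{n-1})$.
\end{lemma}

\begin{proof}
We show by induction that $\gp{z_0}{z_{j+1}}{z_j}\le C+\delta$ for $0<j<n$. This is clear for $j=1$. If it holds for $j-1$, then $\gp{z_0}{z_{j-1}}{z_j}>C+\delta$. Since $\gp{z_{j-1}}{z_{j+1}}{z_j}\le C$, hyperbolicity gives the claim for $j$. The monotonicity of $d(z_0,z_j)$ follows.

For $0<j<n-1$, the claim applied to the reversed chain gives $\gp{z_{j+1}}{z_n}{z_j}>C+2\delta$. Hyperbolicity then gives $\gp{z_0}{z_n}{z_j}\le C+2\delta$, a bound which also holds for $j=n-1$. Apply this to the subchain $z_i,\dots,z_k$.
\end{proof}

\subsubsection*{Cut-off functions}

Fix $\eps>0$ with $e^{2\eps\delta}\le2$.

\begin{lemma}\label{l:cutoff}
For every $C_1\ge0$ there are constants $C_2\ge C_1$ and $\Lambda$, and functions $\alpha_{u,v}\colon X\to[0,1]$ for $u,v\in X$, such that $\alpha_{gu,gv}(gx)=\alpha_{u,v}(x)$ for all $g\in G$ and:
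\begin{enumerate}[(i)]
\item if $\gp xvu\le C_1$, then $\alpha_{u,v}(x)=1$;
\item if $\alpha_{u,v}(x)>0$, then $\gp xvu<C_2$;
\item $|\alpha_{u,v}(x)-\alpha_{u,v}(y)|\le\Lambda e^{-\eps\gp xyu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the usual construction of visual metrics. Put $\sigma(x,y)=e^{-\eps\gp xyu}$. Let $\rho_u(x,y)$ be the infimum of the sums $\sum_{i=1}^n\sigma(x_{i-1},x_i)$ with $n\ge1$, $x_0=x$ and $x_n=y$. Then $\rho_u$ is symmetric, satisfies the triangle inequality, and
\[
\tfrac12\sigma\le\rho_u\le\sigma .
\]
For the lower bound, we show by induction on $n$ that $\sigma(x_0,x_n)\le2a$ when the sum equals $a$. Remove one term so that the terms before it, and those after it, add up to at most $a/2$. This gives a sequence of at most three steps from $x_0$ to $x_n$, each with $\sigma\le a$. Two applications of hyperbolicity give $\sigma(x_0,x_n)\le2a$.

Set $\Lambda=4e^{\eps C_1}$ and $C_2=C_1+\eps^{-1}\log4$. Let $\alpha_{u,v}(x)$ be $\Lambda\rho_u(x,v)-1$, truncated to $[0,1]$. The three properties follow from the displayed inequalities.
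\end{proof}

\subsubsection*{Loxodromic elements and isotropy}

Let $f\in G$ be loxodromic, with fixed points $f^\pm\in\partial X$. Stability of quasi-geodesics gives the following facts.
\begin{enumerate}[(L1)]
\item The products $\gp{f^io}{f^ko}{f^jo}$ with $i\le j\le k$ are bounded.
\item If two translates of half-orbits of $f$ converge to distinct points of $\partial X$, then the Gromov products at $o$ of points of one with points of the other are bounded.
\item There is $R$ such that every $g$ fixing $f^+$ satisfies $f^{-n}gf^m\in S_R$ for some $m,n$.
\item If $\gp o{f^mo}z\le D$, then $z$ is close to $f^io$ for some $i$ between $0$ and $m$, at a distance bounded independently of $m$ and $z$.
\end{enumerate}

\begin{lemma}\label{l:cartan}
Suppose that $G$ does not fix $f^-$. Then the action is isotropic if and only if $G=S_R\cy fS_R$ for some $R$.
\end{lemma}

\begin{proof}
Every $|g|$ is within $|f|$ of some $|f^n|$ with $n\ge0$, so isotropy gives the decomposition.

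For the converse, write $g\approx g'$ to mean that $g'\in S_{R'}gS_{R'}$ with a uniform $R'$. By (L1), if $i$ and $j$ have the same sign and $|f^i|-|f^j|$ is bounded, then $i-j$ is bounded, so $f^i\approx f^j$. It therefore suffices to prove that $f^n\approx f^{-n}$ for $n\ge0$.

Choose $h$ with $hf^-\ne f^-$, and write $f^nhf^{-n}=af^mb$ with $a,b\in S_R$. By (L2), the product $\gp o{f^nhf^{-n}o}{f^no}$ is bounded. By (L4), $f^no$ is at bounded distance from $af^io$ for some $i$ between $0$ and $m$. Hence $f^n\approx f^i$ and $f^{-n}\approx hf^{-n}\approx f^{m-i}$. The exponents $i$ and $m-i$ have the same sign, and both $|f^i|$ and $|f^{m-i}|$ are at bounded distance from $|f^n|$. So $f^i\approx f^{m-i}$.
\end{proof}

\begin{lemma}\label{l:position}
Suppose that $G$ fixes neither $f^+$ nor $f^-$. There is $C$ such that for every $g\in G$, some $s\in S_CgS_C$ satisfies
\begin{equation}\label{e:position}
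\gp{f^{-n}o}{so}o\le C\quad\text{and}\quad\gp{s^{-1}o}{f^no}o\le C\qquad\text{for all }n\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Choose $h_\pm$ moving $f^\pm$. By (L2) and hyperbolicity there is $C_0$, independent of $g$, with the following property. For some $t\in\{1,h_-\}$ we have $\gp{t^{-1}f^{-n}o}{go}o\le C_0$ for all $n\ge0$, and for some $t'\in\{1,h_+\}$ we have $\gp{g^{-1}o}{t'f^no}o\le C_0$ for all $n\ge0$. Take $s=tgt'$ and $C=C_0+|h_+|+|h_-|$.
\end{proof}

\section{Readings and formal solutions}

The aim of this section is to give a sufficient condition for triviality which involves no geometry.

A \emph{formal solution} of the sentence \eqref{e:sentence} is a tuple of words $w_i\in F(x_1,\dots,x_i)$ such that, for some $j$, all the words of $\Sigma_j(x_1,w_1,\dots,x_n,w_n)$ are trivial in $F(x_1,\dots,x_n)$. A sentence with a formal solution holds in every group. Here we take the $x_i$ and $y_i$ to be single variables, as we may after adding dummy quantifiers.

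Let $F_\infty$ be the free group on $t_1,t_2,\dots$. For a set $B$ of positive integers, let $e_B$ be the endomorphism of $F_\infty$ which kills the $t_k$ with $k\in B$ and fixes the other generators.

\begin{definition}
A \emph{reading} of a group $G$ is a family of maps $c_\theta\colon G\to F_\infty$, indexed by $\theta\in(0,1)$, with the following properties.
\begin{enumerate}[(R1)]
\item We have $c_\theta(1)=1$ and $c_\theta(g^{-1})=c_\theta(g)^{-1}$. For each $g$, only finitely many generators occur in the words $c_\theta(g)$ as $\theta$ varies.
\item For all distinct $k_1,\dots,k_N$ there is $g\in G$ with $c_\theta(g)=t_{k_1}\cdots t_{k_N}$ for all $\theta$.
\item For every $\eta>0$ there is $K$ such that for all $g,h\in G$ there are a set $B$ with $|B|\le K$ and a set $\Theta\subseteq(0,1)$ of Lebesgue measure at most $\eta$ satisfying
\[
e_B\big(c_\theta(gh)\big)=e_B\big(c_\theta(g)c_\theta(h)\big)\qquad\text{for all }\theta\notin\Theta.
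\]
\end{enumerate}
\end{definition}

\begin{thm}\label{t:reading}
If $G$ has a reading, then every positive sentence true in $G$ has a formal solution. In particular, $G$ has trivial positive theory.
\end{thm}

\begin{proof}
Suppose that $G$ satisfies \eqref{e:sentence}. Let $m\ge1$ bound the total length of the words in the systems $\Sigma_j$. Let $K$ be the integer given by (R3) for $\eta=1/(2m)$.

We choose sets $J_i$ and elements $a_i,b_i\in G$ for $i=1,\dots,n$ in turn. By (R1) there is a set $J_i$ of $mK+1$ indices, disjoint from $J_1,\dots,J_{i-1}$, such that no $t_k$ with $k\in J_i$ occurs in any $c_\theta(b_l)$ with $l<i$. By (R2) there is $a_i$ with $c_\theta(a_i)=\prod_{k\in J_i}t_k$ for all $\theta$. Let $b_i$ be a witness for $\exists y_i$, given $a_1,b_1,\dots,a_i$. At the end, $\Sigma_j(a,b)=1$ for some $j$.

For each word $z_1\cdots z_l$ of $\Sigma_j$, with the letters evaluated at $(a,b)$, apply (R3) to the pairs $(z_1\cdots z_{i-1},z_i)$. There are at most $m$ pairs in all. So there are a set $B$ with $|B|\le mK$ and a single $\theta$ such that $e_B\circ c_\theta$ is multiplicative on all these pairs.

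Choose $k_i\in J_i\setminus B$. Let $\pi\colon F_\infty\to F(x_1,\dots,x_n)$ send $t_{k_i}$ to $x_i$ and kill the other generators, and put $\gamma=\pi\circ c_\theta$. Since $\pi=\pi\circ e_B$, the map $\gamma$ is multiplicative on our pairs. Together with (R1) this gives $\Sigma_j(\gamma(a),\gamma(b))=1$. By construction $\gamma(a_i)=x_i$ and $\gamma(b_i)\in F(x_1,\dots,x_i)$. So the words $\gamma(b_i)$ are a formal solution.
\end{proof}

\section{Readings from non-isotropic actions}

In this section we prove the main result.

\begin{thm}\label{t:main}
Let $G$ act on a geodesic hyperbolic space $X$ with a loxodromic element. If $G$ fixes no point of $\partial X$ and the action is not isotropic, then $G$ has a reading, and hence trivial positive theory.
\end{thm}

We first fix the constants. Let $f$ be loxodromic. Let $C$ be at least the bound in (L1) and the constant of Lemma \ref{l:position}. Apply Lemma \ref{l:cutoff} with $C_1=C+2\delta$ to get $C_2$, $\Lambda$ and the functions $\alpha_{u,v}$. Put
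\[
C_3=C_2+\delta,\qquad D=2(C_3+2\delta)+C,\qquad R=|f|+2D+2\delta.
\]
By Lemma \ref{l:cartan}, some element lies outside $S_{R+C}\cy fS_{R+C}$. So Lemma \ref{l:position} gives an element $s$ satisfying \eqref{e:position} and
\begin{equation}\label{e:marker}
s\notin S_R\cy fS_R .
\end{equation}
Put $\ell=|s|$ and $M=20\ell$, and note that $\ell>R$. For each integer $e\ge1$, let $u_e$ be the first positive power of $f$ with $|u_e|\ge eM$. Then $|u_e|\le eM+|f|$.

\subsection{Tracks}

A \emph{track} consists of an element $g_0\in G$, a sequence of positive integers $e_1,\dots,e_r$, and an orientation. Put $g_i=g_{i-1}su_{e_i}$. The \emph{vertices} of the track are
\[
g_0o,\ g_0so,\ g_1o,\ g_1so,\ \dots,\ g_ro,\ g_rso.
\]
We list them as $z_0,\dots,z_{2r+1}$, in this order or in the opposite one according to the orientation. The pairs $\{g_io,g_iso\}$ are the \emph{markers}, and $g_io$ is the \emph{anchor} of its marker. The points $g_{i-1}sf^no$, as $f^n$ runs from $1$ to $u_{e_i}$, form a \emph{gap} with \emph{label} $e_i$. By \eqref{e:position}, the vertices form a $C$-chain, and all its steps have length at least $\ell>2C_3+4\delta$.

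The track \emph{runs from $p$ to $q$} if
\[
\gp p{z_1}{z_0}\le C_3\qquad\text{and}\qquad\gp q{z_{2r}}{z_{2r+1}}\le C_3.
\]
Then $p,z_0,\dots,z_{2r+1},q$ is a $C_3$-chain. We call $d(p,z)$ the \emph{position} of a point $z$. By Lemma \ref{l:chain}, the positions of the vertices increase, and $\gp pq{z_i}\le C_3+2\delta$.

If $z$ lies in the gap between $z_i$ and $z_{i+1}$, then (L1) and Lemma \ref{l:chain} give
\[
d(p,z)+d(z,q)\le d(p,z_i)+d(z_i,z_{i+1})+d(z_{i+1},q)+2C\le d(p,q)+2D.
\]
So $\gp pqz\le D$ for all vertices and gap points $z$. By Lemma \ref{l:between}, the distance between two such points exceeds the difference of their positions by at most $2D+2\delta$. This holds even when they lie on different tracks running from $p$ to $q$.

In particular, let $a_0<\dots<a_r$ be the positions of the anchors. If the gap between the markers at $a_i$ and $a_{i+1}$ has label $e$, then
\begin{equation}\label{e:spacing}
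|a_{i+1}-a_i-eM|\le2\ell .
\end{equation}

The next lemma is the only place where \eqref{e:marker} is needed in full.

\begin{lemma}\label{l:match}
Consider two tracks running from $p$ to $q$, with anchor positions $(a_i)$ and $(b_j)$.
\begin{enumerate}[(a)]
\item If $b_j\le a_i\le b_{j+1}$, then $a_i$ is within $2\ell$ of $b_j$ or of $b_{j+1}$.
\item Suppose that $|a_i-b_j|\le M/2$ and that $a_{i+1}$ and $b_{j+1}$ exist. Then $|a_{i+1}-b_{j+1}|\le2\ell$, and the two gaps just crossed have the same label. The same holds for $a_{i-1}$ and $b_{j-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise both points of the marker $\{go,gso\}$ at $a_i$ have positions in $(b_j+\ell,b_{j+1}-\ell)$. The gap between $b_j$ and $b_{j+1}$ consists of points $g'f^no$. Their positions pass from within $\ell$ of one of these two numbers to within $\ell$ of the other, in steps of size at most $|f|$. So there are $n,n'$ such that
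\[
d(go,g'f^no)\le R\qquad\text{and}\qquad d(gso,g'f^{n'}o)\le R.
\]
Then $s=(g^{-1}g'f^n)\,f^{n'-n}\,(f^{-n'}g'^{-1}gs)$ contradicts \eqref{e:marker}.

(b) By symmetry assume $a_{i+1}\le b_{j+1}$. By \eqref{e:spacing}, $a_{i+1}\ge b_j-M/2+M-2\ell>b_j+2\ell$. So (a) gives $|a_{i+1}-b_{j+1}|\le2\ell$. If $e$ and $e'$ are the two labels, then \eqref{e:spacing} gives $|e-e'|M\le M/2+6\ell<M$, so $e=e'$. The other direction is identical.
\end{proof}

\subsection{Blocks and their weights}

A \emph{block of type $k$} is a track with $r=2$ and $(e_1,e_2)=(2k-1,2k)$. Its \emph{letter} is $t_k$ if the labels are met in this order, and $t_k^{-1}$ if they are met in the opposite order. Its \emph{centre} is the anchor $g_1o$. We write $\bar P$ for the block $P$ with its orientation reversed. If $P$ runs from $p$ to $q$ with anchor positions $a_0<a_1<a_2$, its \emph{span} is $[a_0,a_2]$.

\begin{lemma}\label{l:blocks}
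Consider the blocks running from $p$ to $q$.
\begin{enumerate}[(i)]
\item For two of them, with anchor positions $(a_i)$ and $(b_i)$, either $|a_i-b_i|>M/2$ for $i=0,1,2$, or $|a_i-b_i|\le2\ell$ for $i=0,1,2$. In the second case they have the same letter, and we call them \emph{parallel}.
\item At most $L/\ell+3$ types have a block whose span meets a given interval of length $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $|a_i-b_i|\le M/2$ for one $i$, apply Lemma \ref{l:match}(b) repeatedly in both directions.

(ii) Take two blocks of different types, with $a_0\le b_0$. We claim that $b_0\ge a_2-2\ell$. If not, Lemma \ref{l:match}(a) puts $b_0$ within $2\ell$ of $a_0$ or $a_1$. By Lemma \ref{l:match}(b) the blocks then share a label, so they have the same type.

Now choose one block of each type in question. Spans have length at least $36\ell$. By the claim, the left endpoints of the chosen spans are at least $34\ell$ apart, and no point lies in three of these spans. So at most two of them begin to the left of the interval, and at most $L/\ell+1$ begin inside it.
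\end{proof}

Since $4\ell\le M/2$, being parallel is an equivalence relation. Its classes are finite in number, and they are ordered by the positions of their centres. Parallel blocks have centres at distance at most $3\ell$, and non-parallel ones have centres at distance more than $10\ell$. So the relation does not depend on the pair $(p,q)$ between which two blocks run. A family of blocks running from $p$ to $q$ thus \emph{spells} a word, with one letter for each class that it meets, taken in order. Positions measured from $p$ and from $q$ add up to $d(p,q)$ with an error of at most $2D<\ell$. Hence the reversed family spells the inverse word.

For a block $P$ with vertices $z_0,\dots,z_5$, and any $p,q\in X$, define the \emph{weight}
\[
\lambda_P(p,q)=\min\{\alpha_{z_0,z_1}(p),\ \alpha_{z_5,z_4}(q)\}.
\]
A block of positive weight runs from $p$ to $q$, by Lemma \ref{l:cutoff}(ii). For $\theta\in(0,1)$, let $W_\theta(p,q)\in F_\infty$ be the word spelled by the blocks $P$ with $\lambda_P(p,q)>\theta$. Since $\lambda_{\bar P}(q,p)=\lambda_P(p,q)$ and weights are $G$-invariant,
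\begin{equation}\label{e:W}
W_\theta(q,p)=W_\theta(p,q)^{-1},\qquad W_\theta(gp,gq)=W_\theta(p,q).
\end{equation}

\begin{prop}\label{p:triangle}
For every $\eta>0$ there is $K$ with the following property. For all $p,q,r\in X$ there are a set $B$ of at most $K$ types and a set $\Theta\subseteq(0,1)$ of measure at most $\eta$ such that
\[
e_B\big(W_\theta(p,q)\,W_\theta(q,r)\,W_\theta(r,p)\big)=1\qquad\text{for all }\theta\notin\Theta.
\]
\end{prop}

\begin{proof}
Choose $H\ge3\ell$ with
\[
\Lambda e^{-\eps H}(1-e^{-\eps\ell})^{-1}\le\eta/3 .
\]
Put $h_p=\gp qrp$, and define $h_q$ and $h_r$ likewise, so that $h_p+h_q=d(p,q)$. The \emph{$p$-depth} of a block with last vertex $z_5$ is $h_p-d(p,z_5)$. The block is \emph{$p$-deep} if its $p$-depth is at least $H$. We use the same terms for $q$ and $r$.

\medskip\noindent\emph{Step 1: the types near the centre.} A block $P$ running from $p$ to $q$ is \emph{central} if $P$ is not $p$-deep and $\bar P$ is not $q$-deep. In that case $d(p,z_5)>h_p-H$ and
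\[
d(p,z_0)\le d(p,q)-d(q,z_0)+2D<h_p+H+\ell .
\]
So its span meets $[h_p-H-\ell,\ h_p+H+2\ell]$. Let $B$ be the set of types of central blocks on the three sides. By Lemma \ref{l:blocks}(ii), $|B|\le K:=\lceil3(2H/\ell+6)\rceil$.

\medskip\noindent\emph{Step 2: splitting each side.} Let $U_{pq}$ be the word spelled by the $p$-deep blocks $P$ with type outside $B$ and $\lambda_P(p,q)>\theta$. Define the other five such words in the same way.

Let $P$ run from $p$ to $q$. If $P$ is $p$-deep, its centre has position at most $h_p-H$. If $\bar P$ is $q$-deep, its centre has position at least $h_p+H$. So blocks of the first kind precede those of the second kind and are not parallel to them. Every block with type outside $B$ is of one of these kinds. Therefore
\begin{equation}\label{e:split}
e_B\big(W_\theta(p,q)\big)=U_{pq}\,U_{qp}^{-1},
\end{equation}
and similarly for the other sides.

\medskip\noindent\emph{Step 3: comparing two sides.} Let $\mathcal P$ be the set of $p$-deep blocks $P$ with $\lambda_P(p,q)>0$ or $\lambda_P(p,r)>0$. If $P\in\mathcal P$ has $p$-depth $h$, then
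\begin{equation}\label{e:depth}
\gp qr{z_5}\ge h\ge H>C_3 .
\end{equation}
One of $\gp q{z_4}{z_5}$ and $\gp r{z_4}{z_5}$ is less than $C_2$. By \eqref{e:depth} and hyperbolicity, both are less than $C_2+\delta=C_3$. So every block of $\mathcal P$ runs both from $p$ to $q$ and from $p$ to $r$. The parallelism classes of $\mathcal P$, and their order, are the same on the two sides.

For such a class $Q$, put
\[
\mu_Q(q)=\sup_{P\in Q}\lambda_P(p,q),\qquad\mu_Q(r)=\sup_{P\in Q}\lambda_P(p,r),
\]
and let $h_Q\ge H$ be the infimum of the $p$-depths of its blocks. By \eqref{e:depth} and Lemma \ref{l:cutoff}(iii),
\[
|\mu_Q(q)-\mu_Q(r)|\le\Lambda e^{-\eps h_Q}.
\]
By Lemma \ref{l:blocks}(i), the last anchors of non-parallel blocks have positions more than $10\ell$ apart, so their $p$-depths differ by more than $8\ell$. Hence the numbers $h_Q$ are pairwise at least $\ell$ apart, and
\[
\sum_Q|\mu_Q(q)-\mu_Q(r)|\le\Lambda\sum_{i\ge0}e^{-\eps(H+i\ell)}\le\eta/3 .
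\]
Let $\Theta_p$ be the set of $\theta$ lying in one of the closed intervals with endpoints $\mu_Q(q)$ and $\mu_Q(r)$. Its measure is at most $\eta/3$. A class $Q$ with type outside $B$ contributes its letter to $U_{pq}$ exactly when $\mu_Q(q)>\theta$, and to $U_{pr}$ exactly when $\mu_Q(r)>\theta$. So $U_{pq}=U_{pr}$ for $\theta\notin\Theta_p$.

\medskip
Define $\Theta_q$ and $\Theta_r$ in the same way, and let $\Theta$ be the union of the three sets. For $\theta\notin\Theta$, \eqref{e:split} shows that the element in the statement is $U_{pq}U_{qp}^{-1}U_{qr}U_{rq}^{-1}U_{rp}U_{pr}^{-1}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Put $c_\theta(g)=W_\theta(o,go)$. Positions of anchors running from $o$ to $go$ lie in $[0,|g|+2D]$. By \eqref{e:spacing}, only finitely many types of block run from $o$ to $go$, and none if $g=1$. With \eqref{e:W} this gives (R1). Property (R3) is Proposition \ref{p:triangle} for the points $o$, $go$, $gho$.

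For (R2), let $k_1,\dots,k_N$ be distinct. Put
\[
(e_1,\dots,e_{2N})=(2k_1-1,\,2k_1,\,\dots,\,2k_N-1,\,2k_N),\qquad g=su_{e_1}su_{e_2}\cdots su_{e_{2N}}s .
\]
The track with $g_0=1$ and these labels has first vertex $o$ and last vertex $go$, so it runs from $o$ to $go$. Its anchor positions $b_0<\dots<b_{2N}$ satisfy $b_0=0$ and $b_{2N}\ge|g|-\ell$. It contains consecutive, pairwise non-parallel blocks $P_1,\dots,P_N$ with letters $t_{k_1},\dots,t_{k_N}$. Since its vertices form a $C$-chain, Lemmas \ref{l:chain} and \ref{l:cutoff}(i) give $\lambda_{P_i}(o,go)=1$.

Let $P$ be any block running from $o$ to $go$, with anchor positions $a_0<a_1<a_2$. Then $a_0\ge0$ and $a_2\le b_{2N}+2\ell$, so $18\ell\le a_1\le b_{2N}-16\ell$. By Lemma \ref{l:match}(a), $a_1$ is within $2\ell$ of some $b_j$ with $0<j<2N$. By Lemma \ref{l:match}(b), the labels of $P$ are $e_j$ and $e_{j+1}$. The $k_i$ are distinct, so $j$ is odd, and $P$ is parallel to $P_{(j+1)/2}$. Hence $c_\theta(g)=t_{k_1}\cdots t_{k_N}$ for all $\theta$.

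So $(c_\theta)$ is a reading, and Theorem \ref{t:reading} applies.
\end{proof}

\section{Trivial positive theory from contracting elements}\label{s:contracting}

Here we remove the assumption that the space is hyperbolic. Let $G$ act on any geodesic space $X$. We say that $f\in G$ is \emph{contracting} if $n\mapsto f^no$ is a quasi-isometric embedding and there are an integer $B$ and a map $\pi\colon X\to\Z$, with $\pi(f^no)=n$, satisfying the following condition:
\begin{quote}
if $|\pi(x)-\pi(y)|>B$, then every geodesic from $x$ to $y$ passes within $B$ of $f^jo$ for each $j$ between $\pi(x)$ and $\pi(y)$.
\end{quote}
Strongly contracting elements have this property, with $\pi$ a closest point projection to the orbit. This includes the contracting isometries of CAT(0) spaces; see \cite{BF09,ACT}.

\begin{thm}\label{t:contracting}
Let $G$ act on a geodesic space $X$ with contracting elements $f_1$ and $f_2$. Suppose that no set $S_R\cy{f_2}S_R$ contains infinitely many powers of $f_1$. Then $G$ has trivial positive theory.
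\end{thm}

The proof builds a hyperbolic model of $X$, in the spirit of \cite{BBF,PSZ,Zbi}. We use Bowditch's criterion \cite[Proposition 3.1]{Bow}. It states that a connected graph is hyperbolic if any two vertices $x,y$ lie in a chosen connected subgraph $\mathcal L(x,y)$ such that, for some $h$:
\begin{itemize}
\item $\mathcal L(x,y)$ has diameter at most $h$ when $x$ and $y$ are equal or adjacent;
\item $\mathcal L(x,y)$ lies in the $h$-neighbourhood of $\mathcal L(x,z)\cup\mathcal L(z,y)$ for all $x,y,z$.
\end{itemize}

\begin{proof}
Let $\pi_1,\pi_2$ and $B$ be as in the definition, and call the maps $x\mapsto\pi_i(g^{-1}x)$, for $g\in G$, \emph{projections}. The definition implies that there is $A$ with $|\pi(x)-\pi(y)|\le A\,d(x,y)+A$ for every projection $\pi$. It also implies that geodesics between points of $\cy{f_2}o$ stay uniformly close to $\cy{f_2}o$.

Suppose that $\pi_1\circ g^{-1}$ varies by at least $n>B$ on $\cy{f_2}o$. Then such a geodesic passes within $B$ of $gf_1^jo$ and $gf_1^{j+n}o$ for some $j$. So $f_1^n\in S_R\cy{f_2}S_R$, with $R$ independent of $n$ and $g$. By hypothesis, we conclude that
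\begin{equation}\label{e:variation}
\text{the maps $\pi_1\circ g^{-1}$ have uniformly bounded variation on $\cy{f_2}o$.}
\end{equation}

Put $L=30(A+1)(B+1)$. Call a geodesic \emph{flat} if every projection varies by at most $L$ on it. Let $Y$ be the graph with vertex set $X$ in which the endpoints of each flat geodesic are adjacent. The group $G$ acts on $Y$, and projections are $L$-Lipschitz on $Y$. Geodesics of length at most $1$ are flat, so $d_Y\le d+1$. Let $\mathcal L(x,y)$ be spanned by a geodesic $[x,y]$, chosen flat if possible. The first condition of Bowditch holds because subsegments of flat geodesics are flat.

For the second, we claim that every non-flat subsegment of $[x,y]$ comes within $2B$ of $[x,z]\cup[z,y]$. It contains points $x',y'$, in this order, with $|\pi(x')-\pi(y')|>L$ for some $\pi=\pi_i\circ g^{-1}$. The middle third of the interval between these two values contains more than $4(B+1)$ integers. So for one of the four geodesics $[x',x]$, $[x,z]$, $[z,y]$, $[y,y']$, more than $B+1$ of these integers lie between the values of $\pi$ at its endpoints. That geodesic passes within $B$ of a point $w=gf_i^jo$ with $j$ in the middle third, and so does $[x',y']$. If it were $[x',x]$, we would have $d(x',w)\le3B$, and hence $|\pi(x')-j|\le3AB+A<L/3$, which is absurd. The same argument excludes $[y,y']$. This proves the claim.

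Now let $v\in[x,y]$. Either $[v,y]$ is flat, or it has a non-flat initial segment which is the union of a flat initial segment and a segment of length at most $1$. By the claim, $v$ is within $2B+3$ of $[x,z]\cup[z,y]$ in $Y$. So $Y$ is hyperbolic.

Since projections are Lipschitz on $Y$, both $f_1$ and $f_2$ are loxodromic on $Y$. By \eqref{e:variation} they have no common fixed point in $\partial Y$, so $G$ fixes no point of $\partial Y$. Suppose that the action on $Y$ is isotropic. Then there is $R$ such that for each $n$ we can find $g$ and $m$ with $d_Y(go,o)\le R$ and $d_Y(gf_1^no,f_2^mo)\le R$. So $\pi_1\circ g^{-1}$ varies by at least $n-2LR$ on $\cy{f_2}o$, contradicting \eqref{e:variation}. Theorem \ref{t:main} now applies to $Y$.
\end{proof}

\section{Characterization of actions with trivial positive theory}

The goal now is the converse to Theorem \ref{t:main}. When its hypotheses fail, $G$ is a bounded product of $\cy f$ and a set $S_R$, so we first study products of subgroups. Decompositions of this kind are used in \cite[\S3]{CF} to show that quasi-morphisms vanish.

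\subsection{Preservation of non-triviality under products of subgroups}

We need four results of \cite{CGN}. The notion of an $N$-small cancellation tuple defined there serves only to link (b) and (c).
\begin{enumerate}[(a)]
\item Every non-trivial positive sentence implies a non-trivial positive $\forall\exists$-sentence (Theorem F).
\item If $\forall x\exists y\,\Sigma(x,y)=1$ has no formal solution, where $x$ and $y$ are tuples, then for large $N$ the system $\Sigma(u,y)=1$ has no solution when $u$ is an $N$-small cancellation tuple in a group acting on a tree (Theorem 3.1).
\item For all $N$ and $m$ there is a finite set $\mathcal U$ of $m$-tuples of words in two letters with this property: if $a,b$ are non-commuting elements of a free group acting on its Cayley tree, then $u(a,b)$ is $N$-small cancellation for some $u\in\mathcal U$ (a case of Corollary 5.4).
\item The class of groups with non-trivial positive theory is closed under extensions (Theorem G).
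\end{enumerate}

\begin{thm}\label{t:product}
If $G=H_1\cdots H_r$, where each subgroup $H_j$ has non-trivial positive theory, then $G$ has non-trivial positive theory.
\end{thm}

\begin{proof}
Fix $j$. By (a), $H_j$ satisfies a non-trivial sentence $\forall x\exists y\bigvee_l\Sigma_l(x,y)=1$. None of the systems $\Sigma_l$ has a formal solution. Take $N$ as in (b) for all of them, take $\mathcal U$ as in (c), and put
\[
\chi_j(a,b)\ \equiv\ \bigwedge_{u\in\mathcal U}\exists y\bigvee_l\Sigma_l(u(a,b),y)=1 .
\]
This positive existential formula holds in $G$ for all $a,b\in H_j$. In a free group it holds only for commuting pairs. Hence $G$ satisfies
\[
\forall z_0\dots\forall z_r\ \exists(a_{ij})\ \Big(\bigwedge_{i=0}^r z_i=a_{i1}\cdots a_{ir}\ \wedge\ \bigwedge_{i,i',j}\chi_j(a_{ij},a_{i'j})\Big).
\]
Suppose that this sentence holds in the free group with basis $z_0,\dots,z_r$. Then each subgroup $\cy{a_{0j},\dots,a_{rj}}$ is abelian, and so cyclic. These $r$ cyclic subgroups generate a free group of rank $r+1$, which is impossible.
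\end{proof}

Finite sets are thin, and so are finite unions and finite products of thin sets.

\begin{prop}\label{p:compact}
Every compact subset of a locally compact group is thin.
\end{prop}

\begin{proof}
Coulbois and Khelif \cite{CK} found an equation over a finitely generated free group which has a solution in every finite quotient but not in the free group. Quantifying universally over the basis gives a non-trivial positive $\forall\exists$-sentence that holds in all finite groups. By compactness it holds in all profinite groups. Compact connected groups are divisible \cite[Theorem 9.35]{HM}, so they satisfy $\forall x\exists y\ x=y^2$. By (d), every compact group has non-trivial positive theory.

By the Gleason--Yamabe theorem \cite{MZ}, a locally compact group has an open subgroup $U$ with a compact normal subgroup $U_0$ such that $U/U_0$ is a Lie group. A product of finitely many one-parameter subgroups of $U/U_0$ contains a neighbourhood of the identity. Their preimages in $U$ are compact-by-abelian, so they have non-trivial positive theory by (d). Thus some neighbourhood of the identity is thin, and finitely many of its translates cover any compact set.
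\end{proof}

\subsection{The characterization}

\begin{thm}\label{t:char}
Let $G$ act on a geodesic hyperbolic space $X$ with a loxodromic element, and suppose that every $S_R$ is thin. Then $G$ has trivial positive theory if and only if it fixes no point of $\partial X$ and the action is not isotropic.
\end{thm}

\begin{proof}
One direction is Theorem \ref{t:main}. For the other, let $f$ be loxodromic. If $G$ fixes a point of $\partial X$, we may assume that it is $f^+$, and (L3) gives $G=\cy fS_R\cy f$. If $G$ fixes no such point and the action is isotropic, Lemma \ref{l:cartan} gives $G=S_R\cy fS_R$. In both cases Theorem \ref{t:product} applies.
\end{proof}

\begin{cor}\label{c:graph}
Let $G$ act on a connected hyperbolic graph, for example a tree, with finitely many orbits of edges and with a loxodromic element. Suppose that the vertex stabilisers have non-trivial positive theory. Then $G$ has trivial positive theory if and only if it fixes no point at infinity and the action is not isotropic.
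\end{cor}

\begin{proof}
Let $V$ be a set of representatives for the orbits of vertices, with $o\in V$, and let $K=\bigcup_{v\in V}G_v$. There is a finite set $E\subseteq G$ such that all neighbours of vertices of $V$ lie in $KEV$. By induction, the vertices at distance $n$ from $o$ lie in $(KE)^nV$. So $S_R\subseteq\bigcup_{n\le R}(KE)^nG_o$ is thin.
\end{proof}

\begin{cor}\label{c:lc}
Let a locally compact group $G$ act continuously and properly on a proper geodesic hyperbolic space $X$, with a loxodromic element. Then $G$ has trivial positive theory if and only if it neither fixes a point of $\partial X$ nor acts 2-transitively on its limit set.
\end{cor}

\begin{proof}
The sets $S_R$ are compact, hence thin by Proposition \ref{p:compact}. So we may assume that $G$ fixes no point of $\partial X$, and we must show that isotropy is equivalent to 2-transitivity on the limit set. Let $f$ be loxodromic.

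Assume isotropy. Let $\xi\neq\xi'$ be limit points, and choose $g_no\to\xi$ and $g'_no\to\xi'$. Write $g_n^{-1}g'_n=a_nf^{m_n}b_n$ with $a_n,b_n\in S_R$ and $m_n\ge0$. The products $\gp{g_no}{g'_no}o$ are bounded. By (L4) there are $0\le i_n\le m_n$ such that the elements $k_n=g_na_nf^{i_n}$ move $o$ a bounded distance. Then $k_nf^{-i_n}o\to\xi$ and $k_nf^{m_n-i_n}o\to\xi'$. Any accumulation point of $(k_n)$ sends $(f^-,f^+)$ to $(\xi,\xi')$.

Now assume 2-transitivity. Let $g\in G$, and take $s\in S_CgS_C$ as in Lemma \ref{l:position}. If $|s|>2C+4\delta$, then $f^{-n}o,\,o,\,so,\,sf^no$ is a $C$-chain for every $n\ge0$. So $f^-\neq sf^+$, and some $k\in G$ sends $(f^-,f^+)$ to $(f^-,sf^+)$. By Lemma \ref{l:chain} and hyperbolicity, $\gp{kf^{-n}o}{kf^no}z\le C+4\delta$ for $z\in\{o,so\}$ and large $n$. By (L4), $o$ and $so$ are uniformly close to $k\cy fo$. Hence $G=S_R\cy fS_R$ for some $R$, and Lemma \ref{l:cartan} applies.
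\end{proof}

In particular, let $G$ be a closed group of automorphisms acting minimally on an infinite locally finite tree. Then $G$ has trivial positive theory exactly when it neither fixes an end nor is 2-transitive on the ends.

\section{Examples of groups with trivial positive theory}\label{s:examples}

We now check the hypotheses of Theorems \ref{t:main} and \ref{t:contracting} for several families, which proves Corollary \ref{D}.

\paragraph{Groups acting on trees.} In an isotropic action on a tree, every segment between orbit points lies in a translate of the axis of $f$, apart from two ends of bounded length. A conjugate of $f$ then shifts most of the segment along itself. This is incompatible with the weak small cancellation tuples given by \cite[Proposition 7.5]{CGN}. So Theorem \ref{t:main} contains the main theorem of that paper, \cite[Theorem 7.6]{CGN}.

\paragraph{Groups with WWPD elements.} Let $f$ be loxodromic and let $E$ be the stabiliser of $\{f^+,f^-\}$. If $f$ is WWPD \cite{BBF16}, then the sets $g\cy fo$ with $g\notin E$ have uniformly bounded projections to $\cy fo$.

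\begin{cor}
If $G$ acts on a hyperbolic space with two independent loxodromic elements, one of which is WWPD, then $G$ has trivial positive theory.
\end{cor}

\begin{proof}
Let $f$ be the WWPD element. The group fixes no point at infinity, and there is $h\in G$ with $hf^+\notin\{f^+,f^-\}$. Suppose that the action is isotropic, and write $f^nhf^n=af^mb$ with $a,b\in S_R$ and $R$ independent of $n$. By (L2) and (L4), $f^no$ is uniformly close to $a\cy fo$. So the four points $o$, $f^no$, $f^nho$, $f^nhf^no$ are all uniformly close to $a\cy fo$. For large $n$, the first two force $a\in E$ and the last two force $(f^nh)^{-1}a\in E$. Hence $h\in E$, a contradiction.
\end{proof}

WPD elements are WWPD, so we recover the triviality of the positive theory of acylindrically hyperbolic groups \cite{AF}. By \cite[Theorem 2.9]{HQR}, the corollary also applies to the mapping class group of a connected orientable surface of infinite type which has a connected non-displaceable subsurface of finite type.

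\paragraph{Groups of surface homeomorphisms.} Let $\Sigma$ be a closed orientable surface of positive genus. Bowden, Hensel and Webb \cite{BHW} show that $\mathrm{Diff}_0(\Sigma)$ acts on the fine curve graph, which is hyperbolic, with two independent inequivalent loxodromic elements. They note that the same holds for $\mathrm{Homeo}_0(\Sigma)$ and the graph of topological curves. Theorem \ref{t:main} applies to both groups. For instance, there is no bound on the number of squares needed to express their elements.

\paragraph{Kac--Moody groups.} Let $G$ be a Kac--Moody group over a field, or a central quotient of one, with irreducible, non-spherical and non-affine Weyl group $W$. It acts on the CAT(0) realisation of a building of type $W$, and the stabiliser of the standard apartment induces $W$ on that apartment. By Caprace and Fujiwara \cite[Lemma 2.2 and \S\S4--5]{CF}, there are $w_1,w_2\in W$ such that no non-trivial power of $w_1$ is conjugate to a power of $w_2$, and whose lifts $f_1,f_2$ to this stabiliser are contracting on the building.

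Take $o$ in the fundamental chamber $c$. The Weyl distance from $c$ to $f_i^nc$ is $w_i^n$, and elements of $S_R$ move $c$ a bounded gallery distance. So $f_1^n\in S_R\cy{f_2}S_R$ implies $w_1^n\in E\cy{w_2}E$, for a finite set $E\subseteq W$ depending only on $R$. If this happened for infinitely many $n$, we would have $w_1^n=aw_2^mb$ and $w_1^{n'}=aw_2^{m'}b$ with $n\neq n'$. Then $w_1^{n-n'}=aw_2^{m-m'}a^{-1}$, a contradiction. By Theorem \ref{t:contracting}, $G$ has trivial positive theory.

Infinitely many of these groups are finitely presented and simple, by Caprace and R\'emy \cite{CR}; see also \cite[Corollary 1.4]{CF}.

\section{Questions}\label{s:questions}

\subsection{Isotropic actions with large stabilisers}

Some hypothesis on the sets $S_R$ is needed in Theorem \ref{t:char}, even for faithful actions. The group $\mathrm{PSL}_2(\mathbb R)$ and a dense non-abelian free subgroup both act isotropically on the hyperbolic plane, and only the second has trivial positive theory.

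The Burger--Mozes lattices act isotropically on each of their two trees, with non-abelian free vertex stabilisers. Neither Theorem \ref{t:main} nor Corollary \ref{c:graph} applies to these actions, and the following question from \cite{CGN} remains open.

\begin{question}
Do the simple Burger--Mozes groups have non-trivial positive theory?
\end{question}

\subsection{Finite extensions and SQ-universality}

In Theorem \ref{t:main} it is not enough for a subgroup of finite index to have the required action. This follows from the commutator trick for displaced subgroups; compare \cite{BIP}.

\begin{prop}
For every group $A$, the wreath product $A\wr\Z/2\Z$ has non-trivial positive theory.
\end{prop}

\begin{proof}
Let $\sigma$ be the involution which exchanges the two copies of $A$. The element $(a,a^{-1})=(a,1)\sigma(a,1)^{-1}\cdot\sigma$ is a product of two involutions. So $([a,b],1)=[(a,a^{-1}),(b,1)]$ is a product of four, and so is $(1,[a,b])$. All squares lie in $A\times A$. Hence the group satisfies
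\[
\forall x\forall y\ \exists z_1\dots\exists z_8\ \Big([x^2,y^2]=z_1\cdots z_8\ \wedge\ \bigwedge_i z_i^2=1\Big),
\]
which fails in $F_2$.
\end{proof}

The group $F_2\wr\Z/2\Z$ is large, hence SQ-universal. Its subgroup $F_2\times F_2$ of index two maps onto $F_2$, so it has trivial positive theory. This answers Questions 9.9 and 9.10 of \cite{CGN} in the negative. It also shows that large groups need not have trivial positive theory, contrary to a remark in the introduction of the arXiv version of that paper. The example relies on a subgroup which commutes with one of its conjugates, and this suggests the following question.

\begin{question}
Let $H$ have finite index in $G$ and trivial positive theory. If $H$ is simple, must $G$ have trivial positive theory?
\end{question}

\end{document}
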